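\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Hyp}[equation]{Hypothesis}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\MK}{\mathrm{Mod}\text{-}\cK}
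\newcommand{\mK}{\mathrm{mod}\text{-}\cK}
\newcommand{\LB}{\langle\cB\rangle}
\newcommand{\SpcK}{\Spc(\cK)}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\hunit}{\hat{\unit}}
\newcommand{\pot}[1]{^{\otimes #1}}
\newcommand{\SET}[2]{\big\{\,#1\ \big|\ #2\,\big\}}

\begin{document}

\title{Homological nilpotence theorems via telescopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Balmer's nilpotence theorem for homological residue fields, with flat target and arbitrary closed parameter, by taking one filtered colimit in the module category.
\end{abstract}

\maketitle

%------------------------------------------------------------------------------
\section{Introduction}
%------------------------------------------------------------------------------

A nilpotence theorem provides a list of test functors such that a morphism killed by all of them has a vanishing tensor power. The tests are Morava $K$-theories for finite spectra~\cite{DHS88,HS98} and residue fields for perfect complexes~\cite{Hop87,Nee92,Tho97}. Building on work with Krause and Stevenson~\cite{BKS19}, Balmer~\cite{Bal20a} found a list that works in every essentially small rigid tensor-triangulated category~$\cK$. It consists of the \emph{homological residue fields}
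\[
\cK\hookrightarrow\MK\xrightarrow{\ Q_\cB\ }(\MK)/\LB,
\]
one for each maximal Serre $\otimes$-ideal~$\cB$ of the category $\mK$ of finitely presented $\cK$-modules.

\begin{Thm}[Balmer]
\label{Thm:intro}
A morphism of~$\cK$ that is killed by all homological residue fields is $\otimes$-nilpotent.
\end{Thm}

This is a special case of Balmer's main theorem~\cite[Thm.\,4.1]{Bal20a}, where the target of the morphism may be any $\otimes$-flat module and the vanishing is only tested over a closed subset $W\subseteq\SpcK$, the `parameter'. We give a simpler proof of that theorem in its full generality. The statement is recalled as Theorem~\ref{Thm:main}.

Our model is the quickest proof that a non-nilpotent element~$r$ of a commutative ring~$R$ survives in some field: the ring $R[1/r]$ is non-zero, and any of its maximal ideals will do. In place of~$R[1/r]$ we use an infinite tensor product~$E$ of flat modules. It is flat and non-zero, and any maximal Serre $\otimes$-ideal containing the finitely presented modules killed by~$E$ will do. The argument handles a set of morphisms as easily as a single one, and gives the following (Proposition~\ref{Prop:key}):

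\smallbreak
\textit{Consider a set of morphisms from the unit to $\otimes$-flat modules. If no finite tensor product of them is zero, repetitions allowed, then they all survive in one and the same homological residue field.}
\smallbreak

The parameter then needs no separate treatment. One adds to the set the coevaluations of the objects whose support contains~$W$.

For comparison, the proof in~\cite{Bal20a}, which is the only proof of the full statement that we know of, rests on three auxiliary results.
\begin{enumerate}[\rm(1)]
\item
The finitely presented modules on which the given morphism is $\otimes$-nilpotent form a Serre subcategory~\cite[Lem.\,4.17]{BKS19}. This requires following exponents through extensions. Our Serre subcategory is the kernel of an exact functor, so there is nothing to check.
\item
A Serre $\otimes$-ideal avoiding a multiplicative class of objects lies in a maximal one that still avoids it~\cite[Lem.\,3.8]{Bal20a}. This requires maximizing under a constraint and then proving, by a saturation argument, that the outcome is truly maximal. We choose a maximal ideal with no avoidance constraint.
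\item
The classification of thick $\otimes$-ideals~\cite[\S\,4]{Bal05} is used for the second half of the theorem. For us, both halves are instances of the same proposition.
\end{enumerate}
None of the three is used or reproved on the way to Theorem~\ref{Thm:main}. The only inputs are Zorn's lemma and the generalities on modules stated in Section~\ref{sec:background}.

The ingredients have precedents. Dualizing the source, and forcing a morphism to survive by killing its kernel, are both taken from Balmer's proof. Kernels of tensoring with a flat module are used in~\cite[\S\,3]{BKS20} and~\cite[Prop.\,3.5]{Bal20b}. Testing the nilpotence of one map on its telescope is classical; see Hopkins--Smith~\cite[Lem.\,2.4]{HS98}. The closest recent work is that of Barthel--Chedalavada~\cite{BC26}. In a big category with an enhancement, they show by means of Milnor sequences that the telescope of a map out of the unit is a weak ring. Together with the detection of weak rings in~\cite[Thm.\,1.8]{Bal20b}, this implies the parameter-free theorem in their setting. Our implication~\eqref{eq:absorb} is a module-theoretic version of their Lemma~2.2, and we apply it as in the first step of their Proposition~2.3. Because our colimit is formed in an abelian category, we need no big category, no enhancement and no multiplication on~$E$. Finally, kernels of coevaluations occur in the proof of~\cite[Lem.\,3.8]{Bal20a} and cut out closed subsets in Balmer--Kommerell--Van Rooy~\cite[\S\,3]{BKV26}, who also impose a parameter by tensoring with the unit of a weak ring. What we add is the use of a single telescope of modules for the morphism and the parameter together, and the observation that this makes (1)--(3) unnecessary.

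The proof occupies Sections~\ref{sec:primes} and~\ref{sec:nil}. In Section~\ref{sec:examples} we look at some telescopes, one of which shows that every triangular prime comes from a homological prime. The computations of homological spectra in~\cite[\S\,5]{Bal20a} are separate results, which we do not revisit.

%------------------------------------------------------------------------------
\section{Background and notation}
\label{sec:background}
%------------------------------------------------------------------------------

\begin{Hyp}
We fix an essentially small tensor-triangulated category $\cK$ with unit~$\unit$, and assume it \emph{rigid}: every object~$x$ has a dual~$x^\vee$. After passing to an equivalent category, the objects of~$\cK$ form a set.
\end{Hyp}

\begin{Rem}
\label{Rem:Spc}
From~\cite{Bal05} we only need definitions. The points of $\SpcK$ are the prime thick $\otimes$-ideals $\cP\subsetneq\cK$. The closed subsets are the intersections of the supports $\supp(s)=\SET{\cP}{s\notin\cP}$ of objects $s\in\cK$. Primality gives $\supp(s\otimes t)=\supp(s)\cap\supp(t)$.
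\end{Rem}

\begin{Not}
We write $\MK$ for the Grothendieck category of additive functors from $\cK^{\mathrm{op}}$ to abelian groups, and $x\mapsto\hat x=\Hom_\cK(-,x)$ for the Yoneda embedding. Kernels and colimits are computed objectwise. Hence filtered colimits are exact, and $\Hom(\hat x,-)$, being evaluation at~$x$, preserves colimits. Every module~$M$ is the sum of the images of the morphisms $\hat x\to M$. The finitely presented modules form an essentially small subcategory~$\mK$, which is closed under kernels and cokernels~\cite[Chap.\,5]{Nee01}.

Day convolution~\cite{Day70} is a symmetric monoidal structure on~$\MK$ that preserves colimits in each variable and makes Yoneda a tensor functor. It restricts to~$\mK$. A module~$F$ is \emph{$\otimes$-flat}, or just \emph{flat}, if $F\otimes-$ is exact. Tensor products and filtered colimits of flat modules are flat. Each~$\hat x$ is flat, since $\hat x^\vee\otimes-$ is adjoint to $\hat x\otimes-$ on both sides. For a morphism~$g$ and an object~$M$ we abbreviate $g\otimes\id_M$ to~$g\otimes M$.
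\end{Not}

\begin{Rem}
\label{Rem:B}
Let $\cB$ be a Serre $\otimes$-ideal of~$\mK$. Let $\LB$ be the smallest Serre subcategory of~$\MK$ that contains~$\cB$ and is closed under coproducts, and let $Q_\cB\colon\MK\to(\MK)/\LB$ be the Gabriel quotient. Thus $Q_\cB(g)=0$ means that $\im(g)\in\LB$. We use the standard equality
\[
\LB\cap\mK=\cB,
\]
which holds for any Serre subcategory of finitely presented objects in a locally coherent category; see~\cite[\S\,2]{Her97} or~\cite[\S\,2]{Kra97}. The functor $\hat x\otimes-$ is exact and preserves coproducts and~$\cB$, so it preserves~$\LB$. Therefore $Q_\cB(g)=0$ implies $Q_\cB(\hat x\otimes g)=0$.
\end{Rem}

\begin{Rem}
\label{Rem:dual}
Let $\eta_x\colon\hunit\to\hat x^\vee\otimes\hat x$ and $\epsilon_x\colon\hat x\otimes\hat x^\vee\to\hunit$ be coevaluation and evaluation. A morphism $f\colon\hat x\to F$ and its adjoint $f^\sharp\colon\hunit\to\hat x^\vee\otimes F$ are related by
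\[
f^\sharp=(\hat x^\vee\otimes f)\circ\eta_x
\qquad\text{and}\qquad
f=(\epsilon_x\otimes F)\circ(\hat x\otimes f^\sharp).
\]
So $Q_\cB(f)=0$ implies $Q_\cB(f^\sharp)=0$, and for every morphism~$g$ of modules
\begin{equation}
\label{eq:sharp}
g\otimes f=0\iff g\otimes f^\sharp=0.
\end{equation}
For $f=\id_{\hat x}$ this says that $g\otimes\hat x=0$ if and only if $g\otimes\eta_x=0$. Since $\hat x$ is a retract of $\hat x\otimes\hat x^\vee\otimes\hat x$, we also have
\begin{equation}
\label{eq:square}
g\otimes\hat x\otimes\hat x=0\ \Longrightarrow\ g\otimes\hat x=0.
\end{equation}
\end{Rem}

%------------------------------------------------------------------------------
\section{Homological primes and telescopes}
\label{sec:primes}
%------------------------------------------------------------------------------

\begin{Def}[{\cite[\S\,3]{Bal20a}}]
A \emph{homological prime} is a maximal element~$\cB$ among the proper Serre $\otimes$-ideals of~$\mK$. It \emph{lives over} $W\subseteq\SpcK$ if $W$ contains the point $\cP(\cB):=\SET{x\in\cK}{\hat x\in\cB}$.
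\end{Def}

\begin{Rem}
\label{Rem:Zorn}
We recall from the same source why $\cP(\cB)$ is a point of~$\SpcK$. It is a proper thick $\otimes$-ideal because Yoneda is a homological tensor functor. If $\hat x\notin\cB$, then $\SET{M\in\mK}{\hat x\otimes M\in\cB}$ is a proper Serre $\otimes$-ideal containing~$\cB$, hence equal to~$\cB$. So $\cP(\cB)$ is prime.

A Serre $\otimes$-ideal is proper exactly when it omits~$\hunit$. By Zorn's lemma, every proper one lies in a homological prime.
\end{Rem}

All the work is in the next statement.

\begin{Prop}
\label{Prop:key}
Let $U$ be a set of morphisms $u\colon\hunit\to F_u$ in~$\MK$ with flat targets. Suppose that $u_1\otimes\cdots\otimes u_r\neq0$ for all $r\ge0$ and all $u_1,\ldots,u_r\in U$, not necessarily distinct; the empty product is~$\id_{\hunit}$. Then there is a homological prime~$\cB$ such that, for every $u\in U$:
\begin{enumerate}[\rm(i)]
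\item
$Q_\cB(u)\neq0$;
\item
if $s\in\cK$ satisfies $u\otimes\hat s=0$, then $\hat s\in\cB$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $(u_i\colon\hunit\to F_i)_{i\in I}$ be a family that lists each member of~$U$ infinitely often, say with $I=U\times\mathbb{N}$. For a finite subset $J\subseteq I$, put $F_J=\bigotimes_{i\in J}F_i$. For $J\subseteq J'$, let $F_J\to F_{J'}$ be the tensor product of~$\id_{F_J}$ with the $u_i$ for $i\in J'\smallsetminus J$. The \emph{telescope} of~$U$ is the filtered colimit
\[
E:=\colim_{J\subseteq I\text{ finite}}F_J,
\qquad\text{with structure maps }\iota_J\colon F_J\to E.
\]
It is flat because each~$F_J$ is. It is non-zero because $\Hom(\hunit,-)$ preserves the colimit and no transition map $\bigotimes_{i\in J}u_i\colon\hunit=F_\varnothing\to F_J$ vanishes. Hence
\[
\cC:=\SET{M\in\mK}{E\otimes M=0}
\]
is a proper Serre $\otimes$-ideal. Let $\cB$ be any homological prime containing~$\cC$.

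Fix $u\in U$. For every morphism $g\colon M\to N$ of modules we have
\begin{equation}
\label{eq:absorb}
u\otimes g=0\ \Longrightarrow\ E\otimes g=0.
\end{equation}
Indeed, each finite~$J$ misses some index~$i$ with $u_i=u$, so $\iota_J$ factors through $F_J\otimes u$. Thus $\iota_J\otimes g=0$ for all~$J$, and these are the components of $E\otimes g$ on $E\otimes M=\colim_J(F_J\otimes M)$.

Taking $g=\id_{\hat s}$ in~\eqref{eq:absorb} gives~(ii). For~(i), take any $g\colon\hat a\to\hunit$ with $a\in\cK$ and $u\circ g=0$. Up to unit isomorphisms, $u\otimes g=(u\otimes\hunit)\circ(\hunit\otimes g)$ is $u\circ g=0$. By~\eqref{eq:absorb} and flatness of~$E$, the finitely presented module $\im(g)$ lies in $\cC\subseteq\cB$. These images sum to~$\ker(u)$, so $\ker(u)\in\LB$. As $\hunit\notin\LB$, it follows that $\im(u)\cong\hunit/\ker(u)$ is not in~$\LB$.
\end{proof}

\begin{Rem}
For $U=\{f\}$, the ideal~$\cC$ consists of the finitely presented modules on which $f$ is $\otimes$-nilpotent, which is the ideal used in~\cite{Bal20a}. There the parameter is a constraint on the choice of a maximal ideal above it. Here the parameter enlarges~$U$, hence~$\cC$, and every choice works.
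\end{Rem}

%------------------------------------------------------------------------------
\section{The Nilpotence Theorems}
\label{sec:nil}
%------------------------------------------------------------------------------

\begin{Thm}[{Balmer~\cite[Thm.\,4.1]{Bal20a}}]
\label{Thm:main}
Let $W\subseteq\SpcK$ be closed, let $x\in\cK$ and let $F$ be a $\otimes$-flat $\cK$-module. Suppose that $f\colon\hat x\to F$ satisfies $Q_\cB(f)=0$ for all homological primes~$\cB$ living over~$W$.
\begin{enumerate}[\rm(a)]
\item
We have $f\pot{n}\otimes\hat s=0$ for some $n\ge1$ and some $s\in\cK$ with $W\subseteq\supp(s)$.
\item
Given any such~$s$ and any $z\in\cK$ with $\supp(z)\subseteq\supp(s)$, we have $f\pot{m}\otimes\hat z=0$ for some $m\ge1$.
\end{enumerate}
\end{Thm}

\begin{proof}
Remark~\ref{Rem:dual} lets us replace $f$ by~$f^\sharp$, whose target is again flat. So let $x=\unit$. Note that $Q_\cB(\eta_t)\neq0$ forces $\hat t\notin\cB$, that is, $\cP(\cB)\in\supp(t)$, since the target of~$\eta_t$ is $\hat t^\vee\otimes\hat t$.

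(a) Take $U=\{f\}\cup\SET{\eta_t}{t\in\cK,\ W\subseteq\supp(t)}$. For a prime~$\cB$ as in Proposition~\ref{Prop:key}, the point $\cP(\cB)$ would lie in every support containing~$W$, hence in the closed set~$W$, and yet $Q_\cB(f)\neq0$. So no such prime exists, and some product $f\pot{n}\otimes\eta_{t_1}\otimes\cdots\otimes\eta_{t_r}$ of members of~$U$ is zero. We may increase~$n$ to have $n\ge1$. By~\eqref{eq:sharp}, we get $f\pot{n}\otimes\hat s=0$ for $s=t_1\otimes\cdots\otimes t_r$, whose support contains~$W$.

(b) Take $U=\{f\pot{n},\eta_z\}$, where $f\pot{n}\otimes\hat s=0$. For a prime~$\cB$ as in Proposition~\ref{Prop:key}, the point $\cP(\cB)$ would lie in~$\supp(z)$ by~(i) and outside~$\supp(s)$ by~(ii). So no such prime exists, and $f\pot{m}\otimes\eta_z\pot{r}=0$ for some $m$ and~$r$, which we may take positive. Now~\eqref{eq:sharp} and~\eqref{eq:square} give $f\pot{m}\otimes\hat z=0$.
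\end{proof}

The other nilpotence theorems of~\cite[\S\,4]{Bal20a} follow as they do there.

\begin{Cor}
\label{Cor:flat}
Let $x\in\cK$ and let $F$ be flat. If $f\colon\hat x\to F$ satisfies $Q_\cB(f)=0$ for all homological primes~$\cB$, then $f$ is $\otimes$-nilpotent.
\end{Cor}

\begin{proof}
Take $W=\SpcK$ and $z=\unit$ in Theorem~\ref{Thm:main}, or directly $U=\{f^\sharp\}$ in Proposition~\ref{Prop:key}.
\end{proof}

\begin{Cor}
\label{Cor:K}
Let $W\subseteq\SpcK$ be closed. Let $f\colon x\to y$ be a morphism of~$\cK$ with $Q_\cB(\hat f)=0$ for all~$\cB$ living over~$W$. Then $W$ is contained in a support~$\supp(s)$ such that every $z\in\cK$ with $\supp(z)\subseteq\supp(s)$ satisfies $f\pot{m}\otimes z=0$ for some $m\ge1$. If $W=\SpcK$ then $f$ is $\otimes$-nilpotent, which is Theorem~\ref{Thm:intro}.
\end{Cor}

\begin{proof}
The module $\hat y$ is flat and Yoneda is a faithful tensor functor.
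\end{proof}

\begin{Rem}
\label{Rem:T}
Suppose that $\cK$ is the subcategory of compact objects in a rigidly-compactly generated tensor-triangulated category~$\cT$. Then $Y\mapsto\hat Y=\Hom_\cT(-,Y)|_\cK$ is a tensor functor $\cT\to\MK$ whose values are flat~\cite[Prop.\,A.14]{BKS20}. By the Yoneda lemma it is faithful on morphisms with compact source.
\end{Rem}

\begin{Cor}
In the situation of Remark~\ref{Rem:T}, Corollary~\ref{Cor:K} holds for every morphism $f\colon x\to Y$ of~$\cT$ with $x$ compact.
\end{Cor}

\begin{proof}
Apply Theorem~\ref{Thm:main} to $\hat f\colon\hat x\to\hat Y$, and note that $f\pot{m}\otimes z$ has compact source.
\end{proof}

%------------------------------------------------------------------------------
\section{Examples}
\label{sec:examples}
%------------------------------------------------------------------------------

We end with three choices of the set~$U$. Nothing above depends on them.

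\begin{Exa}
Let $\cK$ be the category of perfect complexes over a commutative ring~$R$, and let $U=\{r\}$ for some $r\in R=\Hom(\hunit,\hunit)$. Every $F_J$ is~$\hunit$ and the transition maps are powers of~$r$. So $E$ is the module associated with~$R[1/r]$, as in the Introduction.
\end{Exa}

\begin{Exa}
Let $\cK$ be the homotopy category of finite spectra, and let $U=\{\hat f\}$ for a map of spectra $f\colon S^0\to Y$. The initial segments of~$\mathbb{N}$ are cofinal among its finite subsets. So $E$ is the module associated with the mapping telescope of $S^0\to Y\to Y\wedge Y\to\cdots$ used in~\cite{HS98}.
\end{Exa}

The last choice recovers~\cite[Cor.\,3.9]{Bal20a}, without the comparison between modules over~$\cK$ and modules over~$\cK/\cP$ that is used there.

\begin{Cor}
Every $\cP\in\SpcK$ equals $\cP(\cB)$ for some homological prime~$\cB$.
\end{Cor}

\begin{proof}
For $p\in\cP$, complete the evaluation to an exact triangle
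\[
p\otimes p^\vee\longrightarrow\unit\xrightarrow{\ \sigma_p\ }c_p\longrightarrow\Sigma(p\otimes p^\vee).
\]
Tensoring with~$p$ turns the evaluation into a split epimorphism, so $\sigma_p\otimes p=0$. Take
\[
U=\SET{\hat\sigma_p}{p\in\cP}\cup\SET{\eta_t}{t\notin\cP}.
\]
If a product of members of~$U$ were zero, then by~\eqref{eq:sharp} some morphism $\sigma_{p_1}\otimes\cdots\otimes\sigma_{p_k}\otimes t$ would vanish in~$\cK$, where $t$ is a product of objects outside the prime~$\cP$, so that $t\notin\cP$. This is impossible, because in the Verdier quotient~$\cK/\cP$ that morphism is an isomorphism with non-zero source~$t$. So Proposition~\ref{Prop:key} provides a prime~$\cB$. We have $\cP(\cB)\subseteq\cP$ by~(i) and $\cP\subseteq\cP(\cB)$ by~(ii).
\end{proof}

%------------------------------------------------------------------------------
\end{document}
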